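# A short proof of the Perl–Yadin characterization of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perl and Yadin showed that a connected locally compact group has polynomial growth if and only if its harmonic functions of linear growth form a finite-dimensional space. We give a short proof of their full theorem, using only classical structure theory and textbook analysis. No density is assumed for the driving measure. The proof also settles a conjecture and a question from their paper.

## 1. The theorem and what is new

Let $G$ be a connected locally compact group. Fix a compact symmetric neighbourhood $K$ of $1$. It generates $G$ and defines a word length $|x|$ and balls $B_R=\{|x|\le R\}$. The group has *polynomial growth* if the Haar measure of $B_R$ is bounded by a polynomial in $R$.

Throughout, $\mu$ is a symmetric Radon probability measure on $G$ that is *adapted*: no proper closed subgroup has full measure. A function $f$ is *harmonic* if $f(x)=\int f(xs)\,d\mu(s)$ for all $x$. Let $\mathsf{HF}_k=\mathsf{HF}_k(G,\mu)$ be the space of continuous real harmonic functions with $f(x)=O((1+|x|)^k)$. It is invariant under left translations.

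**Theorem** (Perl–Yadin [PY, Theorem 3]). *Suppose that $\int e^{c|s|}\,d\mu(s)<\infty$ for some $c>0$. The following are equivalent.*

1. *$G$ has polynomial growth.*
2. *$\dim \mathsf{HF}_k<\infty$ for every $k\ge1$.*
3. *$\dim \mathsf{HF}_1<\infty$.*
4. *Every positive function in $\mathsf{HF}_1$ is constant.*

This is the connected case of a conjecture of Meyerovitch and Yadin [MY]. The implication (2)⇒(3) is trivial.

### The previous proof

The only earlier proof I know is that of [PY].

- For (3)⇒(4), it triangularizes an amenable linear group by a theorem of Guivarc'h. It then uses hitting measures on subgroups, ergodicity on compact quotients, and an analysis of two layers of the triangular form.
- For (4)⇒(1), it quotes the stationary Radon measure of Babillot–Bougerol–Élie [BBE], a hitting estimate of Brofferio–Buraczewski [BB], and reduction and non-constancy lemmas of Bougerol–Élie [BE].
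- For (1)⇒(2), it quotes the locally compact version [PS] of Kleiner's theorem [Kl]. That proof uses volume doubling, Poincaré and reverse Poincaré inequalities, coverings, and a selection of good scales. Also, [PS] assumes that $\mu$ has a continuous density, which the statement above does not.

### What is new

None of those results is used here. They are replaced by three direct arguments.

- **(3)⇒(4) follows from one determinant** (§3). The argument needs neither amenability nor a growth bound. It therefore proves Conjecture 13 and answers Question 14 of [PY].
- **(4)⇒(1) follows from one test function** (§4). A single inequality yields the existence, linear growth and non-constancy of a positive harmonic function. It needs two moments of $\mu$, where [PY] needs three.
- **(1)⇒(2) follows by induction on dimension** (§5), because differences along a suitable normal subgroup lower the growth of harmonic functions. This needs only that all moments of $\mu$ be finite. One short additional lemma covers singular measures, which in general can behave very differently from measures with a density [BF].

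## 2. Classical input

We use three classical theorems.

**(A)** (Gleason–Yamabe [MZ].) Every neighbourhood of $1$ in $G$ contains a compact normal subgroup $N$ such that $G/N$ is a Lie group.

**(B)** (Guivarc'h [Gu], Jenkins [Je].) A connected Lie group has polynomial growth if and only if all eigenvalues of all operators $\operatorname{ad}X$ are purely imaginary.

**(C)** (Furstenberg, Rickert; see [Pa].) A connected Lie group is amenable if and only if its quotient by its radical is compact.

Recall also that groups of polynomial growth are amenable and unimodular. If $N$ is compact and normal, then $G$ has polynomial growth if and only if $G/N$ does.

For any closed normal subgroup $N$, the image of $\mu$ on $G/N$ inherits our hypotheses. We identify $\mathsf{HF}_k(G/N)$ with the $N$-invariant functions in $\mathsf{HF}_k(G)$. We write $S_n=s_1\cdots s_n$ for the random walk with independent steps of law $\mu$. The constant $C$ may change from line to line.

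The following consequence of (C) is standard.

**Lemma 1.** *Let $\rho$ be a finite-dimensional irreducible real representation of a connected amenable Lie group. For a suitable inner product, each $\rho(g)$ is a positive scalar $a(g)$ times an orthogonal map.*

*Proof.* The Lie algebra $d\rho(\mathfrak g)$ acts irreducibly, so it is the sum of its centre and a semisimple ideal. By (C) and Weyl's theorem, that ideal generates a compact group. By Schur's lemma, the centre lies in a field of operators, isomorphic to $\mathbb R$ or $\mathbb C$, that commutes with $\rho$. So the image of $\rho$ lies in $\mathbb R_{>0}\cdot L$ for a compact group $L$. Take an $L$-invariant inner product. ∎

For a connected amenable Lie group $G$, fix a maximal chain of ideals $\mathfrak g=\mathfrak g_0\supsetneq\mathfrak g_1\supsetneq\dots\supsetneq 0$. By Lemma 1, $G$ acts on $\mathfrak g_i/\mathfrak g_{i+1}$ by similarities, with some ratio $a_i(g)$. The eigenvalues of $\operatorname{ad}X$ on this quotient have real part $\log a_i(e^X)$. Thus (B) says:

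$$G\text{ has polynomial growth}\iff a_i\equiv1\text{ for every }i. \tag{2.1}$$

## 3. Proof of (3)⇒(4)

If $f$ is positive and harmonic, then $f(xS_n)$ is a positive martingale and converges almost surely. So the following proposition suffices.

**Proposition 2.** *Let $\mu$ be symmetric and adapted on any locally compact group $G$. Let $f$ be continuous, and suppose that $f(xS_n)$ converges almost surely for each $x$. If the left translates of $f$ span a finite-dimensional space $V$, then $f$ is constant.*

*Proof.* Let $e_x\in V^*$ be evaluation at $x$. By hypothesis, $e_{S_n}$ converges almost surely. The group acts linearly and continuously on $V^*$ by $ge_x=e_{gx}$, and it preserves
$$W=\operatorname{span}\{e_y-e_1:y\in G\}.$$
Suppose that $f$ is not constant, so that $r=\dim W\ge1$. Put $D(g)=|\det(g|_W)|$. Since $S_n$ and $S_n^{-1}$ have the same law, $\mathbb P(D(S_n)\ge1)\ge\frac12$.

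Let $y_1,\dots,y_r$ have law $\sum_{j\ge1}2^{-j}\mu^{*j}$ and be independent of each other and of the walk. This law has full support. Hence the determinant
$$\Delta=|\det(e_{y_1}-e_1,\dots,e_{y_r}-e_1)|,$$
computed in a fixed basis of $W$, satisfies $\mathbb P(\Delta\ge c)>0$ for some $c>0$. Now
$$D(S_n)\,\Delta=|\det(e_{S_ny_1}-e_{S_n},\dots,e_{S_ny_r}-e_{S_n})|.$$
Each column on the right has the law of $e_{S_{n+J}}-e_{S_n}$, where $J$ is an independent geometric variable. So the right side tends to $0$ in probability. But for every $n$ the left side is at least $c$ with probability at least $\frac12\mathbb P(\Delta\ge c)$, a contradiction. ∎

## 4. Proof of (4)⇒(1)

As in [BE, BBE, PY], the harmonic function comes from a stationary measure for an action by similarities. We construct and bound that measure at the same time, by a discrete version of Tanaka's local time formula.

**Proposition 3.** *Suppose that $\mu$ has a finite second moment and that $G$ acts continuously on $\mathbb R^d$ by affine similarities, with ratio $a(g)$. Suppose that $a\not\equiv1$ and that some element acts as a nonzero translation. Then $\mathsf{HF}_1$ contains a non-constant positive function.*

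*Proof.* Put $\ell(v)=\log(1+\|v\|)$. Checking on $K$ and telescoping gives
$$|\log a(g)|\le C|g|,\qquad |\ell(gv)-\ell(v)|\le C|g|. \tag{4.1}$$

**Step 1: the test function $\min(\ell,L)$.** Let $s$ have law $\mu$, and set
$$\beta=\ell(s0)-\log a(s),\qquad \eta_t=\log a(s)+\log(1+e^{\beta-t}).$$
If $\ell(v)=t$, then $1+\|sv\|\le a(s)e^t+e^{\ell(s0)}$, that is, $\ell(sv)\le t+\eta_t$.

By symmetry, $\mathbb E\log a(s)=0$. So $\varepsilon(t)=\mathbb E\eta_t$ is positive and decreasing, and
$$\int_0^\infty\varepsilon(t)\,dt\le C(1+\mathbb E\beta^2)<\infty.$$
By adaptedness and symmetry, $\mathbb P(\log a(s)<-\delta)>0$ for some $\delta>0$. Since $\eta_t\downarrow\log a(s)$, there are $c,t_0>0$ with $\mathbb E(-\delta-\eta_t)_+\ge c$ for all $t\ge t_0$.

The increment $\min(\ell(sv),L)-\min(t,L)$ is at most $\eta_t$ when $t<L$. It is at most $-(L-t-\eta_t)_+$ when $t\ge L$. Hence, for $L\ge t_0$ and $t=\ell(v)$,
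$$\mathbb E\min(\ell(sv),L)-\min(t,L)\le\varepsilon(t)\mathbf 1_{\{t<L\}}-c\,\mathbf 1_{\{L\le t<L+\delta\}}. \tag{4.2}$$

**Step 2: summing along the walk.** For $n\ge1$, let $\nu_n$ be the sum of the laws of the points $S_j0$ for $0\le j<n$. Put
$$z_n=\nu_n\{\ell<t_0\}\ge1,\qquad I_n(L)=\int_{\{\ell<L\}}\varepsilon(\ell(v))\,d\nu_n(v).$$
Integrate (4.2) against $\nu_n$. The left side telescopes, giving
$$\mathbb E\min(\ell(S_n0),L)+c\,\nu_n\{L\le\ell<L+\delta\}\le I_n(L). \tag{4.3}$$
In particular, $I_n(L+\delta)\le(1+\varepsilon(L)/c)\,I_n(L)$. Therefore, for every $L$,
$$I_n(L)\le\varepsilon(0)\,z_n\prod_{i\ge0}\Big(1+\frac{\varepsilon(t_0+i\delta)}c\Big)\le Cz_n.$$
Substituting this into (4.3) gives
$$\nu_n\{\ell\le L\}\le C(1+L)z_n\quad(L\ge0),\qquad \mathbb E\,\ell(S_n0)\le Cz_n. \tag{4.4}$$

The nondecreasing sequence $z_n$ tends to infinity. Otherwise the second bound and Markov's inequality would give an $L$ with $\nu_n\{\ell\le L\}\ge n/2$ for all $n$, contradicting the first bound.

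**Step 3: the harmonic function.** By (4.4), a subsequence of $\nu_n/z_n$ converges vaguely to a Radon measure $\nu$ with $\nu\{\ell\le L\}\le C(1+L)$. Choose a continuous compactly supported $\varphi:\mathbb R^d\to[0,1]$ equal to $1$ on $\{\ell\le t_0\}$. Define
$$h_n(g)=\frac1{z_n}\int\varphi(gv)\,d\nu_n(v),\qquad h(g)=\int\varphi(gv)\,d\nu(v).$$
Then $h$ is continuous, $h_n\to h$ pointwise along the subsequence, and $h(1)\ge1$. By (4.1) and (4.4), $0\le h_n(g)\le C(1+|g|)$. Moreover,
$$\int h_n(gs)\,d\mu(s)-h_n(g)=\frac{\mathbb E\varphi(gS_n0)-\varphi(g0)}{z_n}\longrightarrow0.$$
By dominated convergence, $h\in\mathsf{HF}_1$.

Finally, let $\tau\in G$ act as a translation longer than the diameter of $\operatorname{supp}\varphi$. The functions $\varphi(\tau^j\,\cdot)$ have disjoint supports, so
$$\sum_{j=1}^m h(\tau^j)\le\nu\{\ell\le C+\log m\}=O(\log m).$$
Since $h(1)\ge1$, the function $h$ is not constant. Take $h+1$. ∎

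Now suppose that $G$ does not have polynomial growth. We show that (4) fails. By (A), we may assume that $G$ is a Lie group.

**The amenable case.** By (2.1), there is a first index $i$ with $a_i\not\equiv1$. Put $\mathfrak q=\mathfrak g/\mathfrak g_{i+1}$ and $V=\mathfrak g_i/\mathfrak g_{i+1}$. Choose $Z\in\mathfrak q$ such that the eigenvalues of $\operatorname{ad}Z$ on $V$ have real part $\lambda\ne0$. On $\mathfrak q/V$ they have real part $0$.

Thus $\mathfrak q=V\oplus\mathfrak p$, where $\mathfrak p\ni Z$ is the sum of the generalized eigenspaces with real part $0$. Real parts add under brackets, so $[V,V]=0$ and $[\mathfrak p,\mathfrak p]\subset\mathfrak p$.

For $v\in V$, consider the subspace
$$\mathfrak p_v=e^{\operatorname{ad}v}\mathfrak p=\{Y+[v,Y]:Y\in\mathfrak p\}.$$
It determines $[v,Z]$, and hence $v$, continuously. For $w\in V$ and $Y\in\mathfrak p$ we have
$$e^{\operatorname{ad}w}\mathfrak p_v=\mathfrak p_{v+w},\qquad e^{\operatorname{ad}Y}\mathfrak p_v=\mathfrak p_{e^{\operatorname{ad}Y}v}.$$
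These maps generate the image of $G$ in $GL(\mathfrak q)$. So the rule $\operatorname{Ad}(g)\mathfrak p_v=\mathfrak p_{gv}$ defines a continuous affine action of $G$ on $V$, with linear part $\operatorname{Ad}(g)|_V$. This is an action by similarities with ratio $a_i\not\equiv1$, and it contains every translation. Proposition 3 applies.

**The non-amenable case.** Here there is a non-constant bounded continuous harmonic function, by the following classical argument. Let $f$ be bounded, with $\|f(g\,\cdot)-f\|_\infty\to0$ as $g\to1$. The functions
$$x\mapsto\frac1n\sum_{j<n}\mathbb Ef(xS_j)$$
are uniformly bounded and equicontinuous. Along a fixed free ultrafilter they converge locally uniformly to a bounded continuous harmonic function. If this limit were constant for every $f$, its value would define a left-invariant mean, and $G$ would be amenable. So some limit is non-constant, and adding a constant makes it positive. ∎

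## 5. Proof of (1)⇒(2)

Assume that $G$ has polynomial growth and that all moments of $\mu$ are finite. Fix $k$. Until the last step, $G$ is a Lie group of positive dimension, with a left-invariant Riemannian metric.

Write $\|f\|_R$ for the norm in $L^2(B_R)$. Say that $f$ has *order $\sigma$* if $\|f\|_R=O(R^\sigma)$ as $R\to\infty$. It suffices to check this along powers of $2$, and below $R$ runs over these. A continuous function of negative order is zero.

### 5.1. Right differences on a dense subgroup

Put $\chi_R(x)=\min\big(1,(3-|x|/R)_+\big)$. For $f\in\mathsf{HF}_k$, define
$$d_R(y)=\|(\chi_Rf)(\cdot\,y)-\chi_Rf\|_{L^2(G)}.$$
By unimodularity, $d_R(yy')\le d_R(y)+d_R(y')$ and $d_R(y^{-1})=d_R(y)$. Also,
$$\|f(\cdot\,y)-f\|_R\le d_R(y)\qquad(|y|\le R). \tag{5.1}$$

**Lemma 4.** *If $f\in\mathsf{HF}_k$ has order $\sigma\ge0$, then $\Gamma=\{y:d_R(y)=O(R^{\sigma-3/4})\}$ is a dense subgroup of $G$.*

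*Proof.* This is Caccioppoli's computation. Write $f,\chi$ for the values of $f,\chi_R$ at $x$, and $f',\chi'$ for their values at $xy$. Then
$$(\chi'f'-\chi f)^2=ff'(\chi'-\chi)^2+\chi^2f(f-f')+\chi'^2f'(f'-f).$$
Integrate against $dx\,d\mu(y)$. The second term contributes $0$ by harmonicity. So does the third, by the symmetry $(x,y)\mapsto(xy,y^{-1})$.

We have $|\chi'-\chi|\le|y|/R$, and $\chi'=\chi$ unless both $x$ and $xy$ lie in $B_{3R+|y|}$. By Cauchy–Schwarz,
$$\int d_R^2\,d\mu\le R^{-2}\int|y|^2\,\|f\|_{3R+|y|}^2\,d\mu(y)=O(R^{2\sigma-2}).$$
Hence $\sum_RR^{3/2-2\sigma}d_R(y)^2<\infty$ for $\mu$-almost every $y$. So the subgroup $\Gamma$ has full measure, and is dense. ∎

### 5.2. Approximation by short words

Let $\mathfrak h$ be the smallest nonzero term of the lower central series $\mathfrak g\supset[\mathfrak g,\mathfrak g]\supset\cdots$. Then $[\mathfrak g,\mathfrak h]$ is $0$ or $\mathfrak h$. Let $H$ be the corresponding connected normal Lie subgroup. We give it its own Lie group topology and the induced left-invariant Riemannian metric.

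Part (b) of the next lemma is a crude form of the Solovay–Kitaev commutator iteration (see [DN]).

**Lemma 5.** *Let $\Gamma$ be a dense subgroup of $G$.*

*(a) $\Gamma\cap H$ is dense in $H$.*

*(b) Suppose that $[\mathfrak g,\mathfrak h]=\mathfrak h$. Let $Q\subset H$ be compact and let $\alpha>0$. There are a finite set $F\subset\Gamma$ and a constant $C$ such that, for $0<\delta\le1$, every $y\in Q$ is within $\delta$ of some $w\in H$ that is a word of length at most $C\delta^{-\alpha}$ in $F^{\pm1}$.*

*Proof.* (a) The group $H$ is the corresponding term of the lower central series of the abstract group $G$ [Bo, Ch. III, §9]. So each element of $H$ is a value of a map $G^p\to H$ given by a product of iterated commutators. This map is smooth, and it sends the dense set $\Gamma^p$ into $\Gamma\cap H$.

(b) Let $X_1,\dots,X_m$ be a basis of $\mathfrak g$, and put $q=(5m)^{-1/\alpha}$. Give $H^m$ the maximum metric. For $\gamma_1,\dots,\gamma_m\in G$, consider
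$$\Phi:H^m\to H,\qquad\Phi(x_1,\dots,x_m)=\prod_{i=1}^m\gamma_ix_i\gamma_i^{-1}x_i^{-1}.$$
Its differential at the identity is $(Y_i)\mapsto\sum(\operatorname{Ad}\gamma_i-1)Y_i$. For $\gamma_i=e^{tX_i}$, this equals $t\sum[X_i,Y_i]+O(t^2)$. So for small $t>0$ it is onto and has norm less than $q$. Both conditions are open, so we can satisfy them with $\gamma_i\in\Gamma$.

Let $U_r$ be the closed $r$-ball about $1$ in $H$. Choose $r\le1$ so that $\Phi$ is $q$-Lipschitz on the Cartesian power $U_{2r}^m$. The set $\Phi(U_r^m)$ is a neighbourhood of $1$. By (a) and compactness, there is a finite $T\subset\Gamma\cap H$ with
$$Q\cup U_r\subset T\,\Phi(U_r^m).$$
Put $F=T\cup\{\gamma_1,\dots,\gamma_m\}$.

Suppose that every point of $U_r$ is within $q^nr$ of a word in $H$ of length at most $(5m)^n$. For $n=0$ the empty word does this. Given $y\in Q\cup U_r$, write $y=u\,\Phi(x_1,\dots,x_m)$ with $u\in T$ and $x_i\in U_r$, and replace each $x_i$ by such a word. The result is within $q^{n+1}r$ of $y$, and its length is at most
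$$1+2m+2m(5m)^n\le(5m)^{n+1}.$$
By induction, for every $n\ge1$ each point of $Q$ is within $q^n$ of a word of length at most $(5m)^n=q^{-n\alpha}$. Take the least $n\ge1$ with $q^n\le\delta$. ∎

### 5.3. Left differences lower the order

If $\mathfrak h$ is central, put $\mathfrak a=\mathfrak h$. Otherwise let $\mathfrak a$ be a minimal nonzero ideal of $\mathfrak g$ inside $\mathfrak h$. In both cases $\operatorname{Ad}(G)$ preserves a Euclidean norm on $\mathfrak a$; in the second case this is (2.1) for a chain ending in $\mathfrak a$. For $X\in\mathfrak a$, put
$$\partial_Xf(x)=f(e^Xx)-f(x).$$
These operators preserve $\mathsf{HF}_k$. By polynomial volume growth, there is an integer $M\ge1$ such that every $f\in\mathsf{HF}_k$ has order $(M-1)/2$.

**Lemma 6.** *For all $f\in\mathsf{HF}_k$ and $X_1,\dots,X_M\in\mathfrak a$, we have $\partial_{X_M}\cdots\partial_{X_1}f=0$.*

*Proof.* Call $f\in\mathsf{HF}_k$ *regular* if it is $C^1$ and its gradient grows at most polynomially. We first reduce to regular functions.

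By (2.1), $\operatorname{Ad}(G)$ is block triangular with orthogonal diagonal blocks. In the expansion of a product of such matrices, a nonzero term has fewer than $\dim G$ strictly triangular factors. So $\|\operatorname{Ad}x\|\le C(1+|x|)^{\dim G}$.

For $\psi\in C_c^\infty(G)$, the function $\psi*f=\int\psi(g)f(g^{-1}\cdot)\,dg$ and its derivatives along right-invariant vector fields lie in $\mathsf{HF}_k$. Since $xe^{tX}=e^{t\operatorname{Ad}(x)X}x$, it is regular. Such functions approximate $f$ pointwise, so we may assume that $f$ is regular.

**Claim.** *Let $f$ be regular of order $\sigma\ge0$, and let $U$ be any open ball in $\mathfrak a$. There is a probability measure $\theta$ on $U$ such that $f_\theta=\int\partial_Xf\,d\theta(X)$ has order $\sigma-\frac12$.*

Let $\Gamma$ be the dense subgroup given by Lemma 4.

Suppose first that $\mathfrak h$ is central. Then $\exp U$ is open in $H$, so by Lemma 5(a) there is $X\in U$ with $e^X\in\Gamma$. Since $\partial_Xf=f(\cdot\,e^X)-f$, inequality (5.1) shows that the point mass at $X$ works.

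Suppose now that $[\mathfrak g,\mathfrak h]=\mathfrak h$. Let $U'\supset U$ be a closed ball about $0$ in $\mathfrak a$, and put $Q=\exp U'$. By regularity and polynomial volume growth, there is $p\ge1$ with
$$\|f(\cdot\,y)-f(\cdot\,w)\|_R\le CR^{p-1}\operatorname{dist}(y,w)\qquad(y\in Q,\ \operatorname{dist}(y,w)\le1).$$
Apply Lemma 5(b) with $\alpha=1/(4p)$ and $\delta=R^{-p}$. The approximating words $w$ have length $O(R^{1/4})$ in $F^{\pm1}$, and they lie in a fixed compact set. By (5.1) and the subadditivity of $d_R$, for large $R$,
$$\sup_{y\in Q}\|f(\cdot\,y)-f\|_R\le CR^{1/4}\max_Fd_R+CR^{-1}=O(R^{\sigma-1/2}). \tag{5.2}$$

Let $\theta$ be normalized Lebesgue measure on $U$. We have $e^Xx=xe^{\operatorname{Ad}(x^{-1})X}$, and $\operatorname{Ad}(x^{-1})$ is a linear isometry of $\mathfrak a$. Therefore
$$|f_\theta(x)|\le C\int_{U'}|f(xe^Y)-f(x)|\,dY.$$
Minkowski's inequality and (5.2) prove the claim.

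The function $f_\theta$ is again regular, so we may apply the claim $M$ times, with balls centred at $X_1,\dots,X_M$. The resulting function has order $-\frac12$, and so vanishes:
$$\int\partial_{Y_M}\cdots\partial_{Y_1}f(x)\,d\theta_1(Y_1)\cdots d\theta_M(Y_M)=0\qquad(x\in G).$$
Shrink the balls to their centres and use continuity. ∎

*Remark.* Lemma 5 is needed only for singular measures. If $\mu$ has a density, then $\sup_RR^{3/4-\sigma}d_R$ is bounded on a set of positive Haar measure. By Steinhaus's theorem and subadditivity, it is bounded on compact sets. This gives the final bound in (5.2) at once, and any minimal ideal can serve as $\mathfrak a$.

### 5.4. Conclusion

**Lie groups.** We prove the following by induction on $\dim G$:

$(*)$ *$\mathsf{HF}_k(G)$ is finite-dimensional, and each of its nonzero left-invariant subspaces contains the constants.*

This is clear for the trivial group. Otherwise, let $A$ be the closed normal subgroup generated by $\exp\mathfrak a$. Then $G/A$ has polynomial growth and smaller dimension, so it satisfies $(*)$.

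Let $\Sigma$ consist of a basis of $\mathfrak a$ together with its multiples by $\sqrt2$. Then $\exp\Sigma$ generates a dense subgroup of $A$. Let $E_j\subset\mathsf{HF}_k(G)$ be the common kernel of all $j$-fold products of the operators $\partial_X$ with $X\in\Sigma$. We have $E_1=\mathsf{HF}_k(G/A)$, and $E_M=\mathsf{HF}_k(G)$ by Lemma 6.

The map $f\mapsto(\partial_Xf)_{X\in\Sigma}$ sends $E_{j+1}$ into $E_j^{\Sigma}$, with kernel $E_1$. So every $E_j$ is finite-dimensional.

If $W\ne0$ is a left-invariant subspace, take a nonzero element of $W$ and apply these operators for as long as the result can be kept nonzero. This produces a nonzero element of $W\cap E_1$. By $(*)$ for $G/A$, the space $W\cap E_1$ contains the constants. This proves $(*)$.

**General connected groups.** For a compact normal subgroup $N$, put
$$P_Nf(x)=\int_Nf(nx)\,dn=\int_Nf(xn)\,dn.$$
These projections preserve $\mathsf{HF}_k(G)$, and they commute with each other and with left translations.

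By (A), fix a compact normal $N_0$ with $G/N_0$ a Lie group, and let $N$ be any other such subgroup. Then $P_N(1-P_{N_0})\mathsf{HF}_k(G)$ is a left-invariant subspace of $\mathsf{HF}_k(G/N)$. It is killed by $P_{N_0}$, so it contains no nonzero constant. By $(*)$, it is zero.

Letting $N$ shrink to $\{1\}$ by (A), we get $f=P_{N_0}f$ for every $f\in\mathsf{HF}_k(G)$. Thus $\mathsf{HF}_k(G)=\mathsf{HF}_k(G/N_0)$ is finite-dimensional. This proves (1)⇒(2) and completes the proof of the Theorem. ∎
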